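\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hp}{\mathbb{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rst}{R_{\mathrm{steady}}}

\title[Spreading and traveling waves in the half-space]
{A short proof of spreading and traveling waves\\ in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Berestycki and Graham determined the steady states and the spreading speed of monostable, ignition, and bistable equations in a half-space with absorbing boundary, and they constructed traveling waves there.
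  We give a short proof of their three main theorems under the original hypotheses.
  It treats the three reaction types together and relies only on linear theory and the one-dimensional wave.

  The results on steady states and spreading follow from moving a compactly supported subsolution through the interior.
  To build waves, we prescribe the one-dimensional profile on the top of a strip and let the strip widen.
  This works at every speed $c \geq c_*$, so it also yields the faster ignition and bistable waves whose existence was left open.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns reaction and diffusion next to an absorbing wall.
Fix $d \geq 1$, write $\bx = (\bx', y) \in \R^d \times \R$, and let $\hp \coloneqq \{y > 0\}$.
Given $\varrho \in [0, \infty)$, we consider
\begin{equation}
  \label{eq:main}
  \begin{cases}
    \partial_t u = \Delta u + f(u) & \text{in } \hp,\\
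    \cB u \coloneqq u - \varrho\, \partial_y u = 0 & \text{on } \partial \hp,
  \end{cases}
\end{equation}
with initial data $u_0$.
The boundary condition is Dirichlet if $\varrho = 0$ and Robin otherwise.

In the whole space, the theory of invasion, propagation, and traveling waves goes back to Kanel' \cite{Kanel}, Aronson and Weinberger \cite{AW}, and Fife and McLeod \cite{FM}.
Berestycki and Nirenberg \cite{BN} constructed waves in cylinders, and Lou and Lu \cite{LL} treated Fisher--KPP spreading in Dirichlet cones.
The general theory of \eqref{eq:main} is due to H.~Berestycki and Graham \cite{BG}.
They have since studied steady states in other domains \cite{BG2, BG3}, continuing a line of work that includes \cite{BCN}.
For the KPP equation in the Dirichlet half-space, J.~Berestycki, Graham, Kim, and Mallein \cite{BGKM} represented waves through branching Brownian motion and proved uniqueness at the minimal speed.

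Our aim is to prove the main theorems of \cite{BG} by simpler means, and we keep the hypotheses of that paper.
The reaction $f$ is continuous and piecewise $\mathcal{C}^1$, vanishes outside $(0, 1)$, and satisfies $f'(1^-) < 0$.
It belongs to one of three classes:
\begin{enumerate}[leftmargin = 4em, itemsep = 1ex, topsep = 1ex]
\item[(M)]
  \emph{Monostable}: $f > 0$ on $(0, 1)$ and $f'(0^+) > 0$. Here we set $\theta \coloneqq 0$.
\item[(I)]
  \emph{Ignition}: for some $\theta \in (0, 1)$, $f = 0$ on $[0, \theta]$, $f > 0$ on $(\theta, 1)$, and $f'(\theta^+) > 0$.
\item[(B)]
  \emph{Bistable}: for some $\theta \in (0, 1)$, $f < 0$ on $(0, \theta)$ and $f > 0$ on $(\theta, 1)$; also, $f'(0^+) < 0$ and $\int_0^1 f > 0$.
\end{enumerate}
As in \cite{BG}, \emph{we assume throughout that $\varrho = 0$ if $f$ is bistable.}

The speed $c_*$ is defined by the following classical fact \cite{Kanel, AW, FM}.
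There exists $c_* > 0$ such that the problem
\begin{equation}
  \label{eq:1D}
  U'' + c U' + f(U) = 0 \ \text{ in } \R, \quad U(-\infty) = 1, \quad U(+\infty) = 0
\end{equation}
has a solution with $U' < 0$ when $c = c_*$, and has no nonincreasing solution when $0 < c < c_*$.
From now on, $U$ denotes a solution of speed $c_*$.

The first theorem identifies the state that invades.
We will see that the problem
\begin{equation}
  \label{eq:ODE}
  \phi'' + f(\phi) = 0, \quad \phi(0) = \varrho\, \phi'(0)
\end{equation}
has exactly one nonzero bounded solution on $[0, \infty)$, which we call $\varphi$.
Regarded as a function of $y$, it is a steady state of \eqref{eq:main}.

\begin{theorem}
  \label{thm:steady}\
  \begin{enumerate}[label = \textup{(\Alph*)}, leftmargin = 3em, itemsep = 1ex, topsep = 1ex]
  \item
    If $f$ is monostable, the only bounded steady states of \eqref{eq:main} are $0$ and $\varphi$.
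  \item
    If $f$ is ignition or bistable, each $\delta \in (0, 1 - \theta)$ admits a radius $\Rst(\delta) > 0$ with the following property.
    A bounded steady state is at least $\theta + \delta$ on some ball $B \subset \hp$ of radius $\Rst(\delta)$ if and only if it equals $\varphi$.
  \end{enumerate}
\end{theorem}

The second theorem says that absorption does not change the speed of invasion.

\begin{theorem}
  \label{thm:ASP}
  Let $u$ solve \eqref{eq:main}, where $u_0 \not\equiv 0$ has compact support and $0 \leq u_0 \leq 1$.
  \begin{enumerate}[label = \textup{(\Alph*)}, leftmargin = 3em, itemsep = 1ex, topsep = 1ex]
  \item
    If $f$ is monostable, then, with $\bx$ ranging over $\overline{\hp}$,
    \begin{align}
      \label{eq:lower}
      \lim_{t \to \infty} \sup_{|\bx| \leq ct} |u(t, \bx) - \varphi(y)| &= 0 \quad \text{for } 0 \leq c < c_*,\\
      \label{eq:upper}
      \lim_{t \to \infty} \sup_{|\bx| \geq ct} u(t, \bx) &= 0 \quad \text{for } c > c_*.
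    \end{align}
  \item
    If $f$ is ignition or bistable, then \eqref{eq:lower} and \eqref{eq:upper} hold provided $u_0 \geq \theta + \delta$ on a ball $B \subset \hp$ of radius $\Rst(\delta)$, for some $\delta \in (0, 1 - \theta)$.
    If instead $u_0 \leq \theta$, then $\sup u(t, \cdot) \to 0$ as $t \to \infty$.
  \end{enumerate}
\end{theorem}

For the third theorem, let $d = 1$ and $\bx = (x, y)$.
A \emph{traveling wave} of speed $c \geq 0$ is a function $\Phi \colon \overline{\hp} \to [0, 1]$ such that $\Phi(x - ct, y)$ solves \eqref{eq:main} and, locally uniformly in $y \geq 0$,
\begin{equation}
  \label{eq:connection}
  \Phi(-\infty, y) = \varphi(y) \quad \text{and} \quad \Phi(+\infty, y) = 0.
\end{equation}

\begin{theorem}
  \label{thm:TW}
  Let $d = 1$, and let $f$ be monostable, ignition, or bistable.
  A traveling wave of speed $c \geq 0$ exists if and only if $c \geq c_*$.
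  For each $c \geq c_*$, there is one with $0 < \Phi < 1$, $\partial_x \Phi < 0$, and $\partial_y \Phi > 0$ in $\hp$.
\end{theorem}

These are Theorems 1.1--1.3 of the July 2020 preprint of \cite{BG}, with one addition.
For ignition and bistable reactions, Berestycki and Graham construct a wave only at speed $c_*$.
They expect faster waves by analogy with the conical waves of the whole space, for which see \cite{BH, HMR}.
Theorem~\ref{thm:TW} shows that every faster speed occurs, which to our knowledge is new.
We do not study the shape of these waves as $y \to \infty$.

In \cite{BG}, spreading and the ignition and bistable waves rest on waves in the strip $\R \times (0, L)$ with absorption on both sides.
Such a wave has an unknown speed $c_L$, and its construction must avoid an intermediate steady state.
One therefore has to count the steady states of long intervals, order their energies, exclude the intermediate state, prove that $c_L \to c_*$, and show that the wave is unique and continuous under perturbations of $f$.
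Monostable waves then require a separate construction.

Two observations allow us to omit all of these steps.
First, a subsolution that carries the solution forward need not touch the boundary.
A bump supported in a ball can be moved through the interior at any speed below $c_*$, and the boundary layer of $\varphi$ forms behind it after a bounded delay.
Second, we are free to choose the condition on the top of the strip, and we impose $\Phi(x, L) = U(x)$.
The speed is then a parameter rather than an unknown.
The right limit vanishes because $U$ is a supersolution, and the left limit lies above $\varphi$ because it takes the value $1$ at $y = L$.

Several ingredients are borrowed.
The large bumps and the phase-plane lemma behind them are essentially those of \cite{AW}; we include proofs.
Translating a compactly supported subsolution is a standard device, used for instance in \cite{BRR}.
From \cite{BG} we take the first integral on the half-line, the comparison with monotone one-dimensional evolutions, the use of the ODE $\dot\sigma = f(\sigma)$ to start the invasion, and the normalization of waves at a fixed height.
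The closest precedent for our strip problem is the monostable construction in \cite{BG}, where the data on a box interpolate between a small subsolution and a supersolution derived from a planar wave.
We solve the strip problem by classical monotone iteration \cite{Sattinger}.

Section~\ref{sec:steady} treats invasion and proves Theorem~\ref{thm:steady}.
We solve the strip problem in Section~\ref{sec:strip}.
Theorems~\ref{thm:ASP} and \ref{thm:TW} follow in Sections~\ref{sec:ASP} and \ref{sec:TW}.

\subsection*{Conventions}

Let $K > 0$ be a Lipschitz constant for $f$ on $\R$.
We write $B_r(\bz)$ for the open ball of radius $r$ about $\bz$, and $B_r \coloneqq B_r(0)$.
For bounded $u_0$, let $S_t u_0$ denote the unique bounded solution of \eqref{eq:main} at time $t$.

We use the maximum principles and the $W^{2,p}$ and Schauder estimates of linear theory \cite{GT, Lieberman} freely.
In particular, a subsolution bounded above remains below a supersolution bounded below if it starts there.
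These functions may be $\mathcal{C}_{\mathrm{loc}}^{1,1}$, with the differential inequalities holding almost everywhere.
On $\partial \hp$, a supersolution $w$ must satisfy $\cB w \geq 0$ and a subsolution $\cB w \leq 0$.
In a subdomain, the two functions must also be ordered on the rest of the boundary.

By the estimates, uniformly bounded families of solutions are locally compact up to the boundary.
Thus a bounded solution that is monotone in time converges locally uniformly in $\overline{\hp}$ to a steady state.
Likewise, if a solution of $q'' + \gamma q' + f(q) = 0$ has a finite limit at $+\infty$ or $-\infty$, then $q' \to 0$ there and the limit is a zero of $f$.

\section{Steady states and invasion}
\label{sec:steady}

We first solve the problem on the half-line.
We then show that suitable solutions of \eqref{eq:main} converge to $\varphi$, and apply this to solutions that do not depend on time.

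\subsection{The half-line}

\begin{lemma}
  \label{lem:ODE}
  Problem \eqref{eq:ODE} has exactly one nonzero bounded solution $\varphi$ on $[0, \infty)$.
  It takes values in $[0, 1)$, has positive derivative, and tends to $1$.
  Moreover, if $\phi$ is a nondecreasing solution of \eqref{eq:ODE} on $[0, L]$ with $\phi(L) = 1$, then $\phi \geq \varphi$ on $[0, L]$.
\end{lemma}

\begin{proof}
  Let $F(s) \coloneqq \int_0^s f$.
  Then $F \leq 0$ on $(-\infty, \theta]$, $F(1) > 0$, and $F < F(1)$ on $(-\infty, 1)$.
  A solution of \eqref{eq:ODE} is determined by $\alpha \coloneqq \phi'(0)$ and satisfies
  \begin{equation}
    \label{eq:energy}
    (\phi')^2 + 2F(\phi) = E(\alpha) \coloneqq \alpha^2 + 2F(\varrho \alpha).
  \end{equation}
  Since $\varrho = 0$ or $f \geq 0$, the function $E$ increases strictly from $0$ to $\infty$ on $[0, \infty)$.
  Define $\alpha_* > 0$ by $E(\alpha_*) = 2F(1)$, and let $\varphi$ be the corresponding solution.
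  By \eqref{eq:energy}, $\varphi'$ vanishes exactly where $\varphi \geq 1$.
  At such a point, ODE uniqueness would make $\varphi$ constant.
  So $\varphi < 1$ and $\varphi' > 0$, and \eqref{eq:energy} gives $\varphi(+\infty) = 1$.

  Now let $\phi$ be any nonzero bounded solution.
  If $\alpha \leq 0$, then $\phi = \alpha(y + \varrho)$ is zero or unbounded.
  So $\alpha > 0$ and $E(\alpha) > 0$.
  At a critical point, $F(\phi) > 0$, whence $\phi > \theta$ and $\phi'' = -f(\phi) \leq 0$.
  This inequality is strict because $\phi$ is not constant.
  Thus every critical point is a strict local maximum, and there is at most one.
  It follows that $\phi$ is eventually monotone, and converges to a zero $m$ of $f$ with $2F(m) = E(\alpha) > 0$.
  This forces $m \geq 1$, so $E(\alpha) = 2F(1)$ and $\phi = \varphi$.

  Finally, let $\phi$ be nondecreasing on $[0, L]$ with $\phi(L) = 1$.
  The constant $1$ violates the boundary condition, so $\phi'(L) > 0$.
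  Hence $E(\alpha) > E(\alpha_*)$ and $\alpha > \alpha_*$, and therefore $\phi > \varphi$ for small $y > 0$.
  At a first positive point of contact we would have $0 \leq \phi' \leq \varphi'$, contrary to \eqref{eq:energy}.
\end{proof}

\begin{corollary}
  \label{cor:flow}
  The following limits hold locally uniformly in $y \geq 0$ as $t \to \infty$.
  \begin{enumerate}[label = \textup{(\roman*)}, leftmargin = 3em]
  \item
    For constants $M \geq 1$, $S_t(-M) \to 0$ and $S_t M \to \varphi$.
    Also, $S_t 1 \to \varphi$ uniformly.
  \item
    If $V = V(y)$ is nonzero, $0 \leq V \leq 1$, and $S_t V \geq V$ for all $t$, then $S_t V \to \varphi$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By comparison, $-M \leq S_t(-M) \leq 0$, $\varphi \leq S_t M \leq M$, and $V \leq S_t V \leq 1$.
  The semigroup property then makes each evolution monotone in $t$.
  Each depends on $(t, y)$ alone, so its limit is $0$ or $\varphi$, and the bounds decide which.
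  Uniformity for $S_t 1$ follows from $\varphi \leq S_t 1 \leq 1$ and $\varphi(+\infty) = 1$.
\end{proof}

\subsection{Bumps}

\begin{definition}
  A \emph{bump} of speed $c > 0$ and radius $R$ is a $\mathcal{C}^{1,1}$ function $v \colon \overline{B}_R \to [0, 1)$ that vanishes on $\partial B_R$ and satisfies $v(0) = \max v > 0$ and
  \begin{equation}
    \label{eq:bump}
    \Delta v - c|\nabla v| + f(v) \geq 0 \quad \text{a.e. in } B_R.
  \end{equation}
\end{definition}

We extend $v$ by zero and write $v_{\bz} \coloneqq v(\cdot - \bz)$ for $\bz$ in $\hp_R \coloneqq \{y \geq R\}$.
A solution $u$ \emph{covers} $v$ if $u(t_0, \cdot) \geq v_{\bz_0}$ for some $t_0 \geq 0$ and $\bz_0 \in \hp_R$.

\begin{lemma}
  \label{lem:bump}
  Let $c \in (0, c_*)$.
  For every $s < 1$ sufficiently close to $1$, there is a bump of speed $c$ with $v(0) = s$.
\end{lemma}

\begin{proof}
  Fix $\gamma \in (c, c_*)$ and $a \in (\theta, 1)$.
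  For $s \in (a, 1)$, let $q$ solve
  \begin{equation*}
    q'' + \gamma q' + f(q) = 0, \quad q(0) = s, \quad q'(0) = 0.
  \end{equation*}
  Since $q''(0) < 0$, there is a maximal interval $(0, b)$ on which $q > 0$ and $q' < 0$.
  Let $m \coloneqq q(b^-)$.
  We claim that $m = 0$ and $b < \infty$ when $s$ is close to $1$.

  Define positive functions $P$ on $(m, s)$ and $P_*$ on $(0, 1)$ by $P(q) = -q'$ and $P_*(U) = -U'$.
  The two ODEs show that $D \coloneqq (P^2 - P_*^2)/2$ satisfies $D' = \gamma P - c_* P_*$.
  In particular,
  \begin{equation*}
    D' \leq -(c_* - \gamma) P_* < 0 \quad \text{wherever } D \leq 0.
  \end{equation*}
  If $D \leq 0$ at some point of $(m, a]$, it therefore remains negative up to $s$.
  Integrating and using $P(s^-) = 0$, we obtain
  \begin{equation*}
    P_*(s)^2 = -2D(s^-) \geq 2(c_* - \gamma) \int_a^s P_*.
  \end{equation*}
  This fails for $s$ near $1$, because $P_*(1^-) = 0$.
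  For such $s$, then,
  \begin{equation}
    \label{eq:steep}
    -q' > P_*(q) \quad \text{at every point of } (0, b) \text{ where } q \leq a.
  \end{equation}

  Suppose $m > 0$.
  Then $q'(b^-) = 0$ and $f(m) \leq 0$: if $b < \infty$ we have $q''(b) \geq 0$, and if $b = \infty$ we have $f(m) = 0$.
  So $m \leq \theta < a$, and \eqref{eq:steep} gives $0 \geq P_*(m)$, which is false.
  Hence $m = 0$.

  Next, suppose $b = \infty$ along a sequence $s \to 1$.
  By continuous dependence, the point where $q = a$ tends to $+\infty$; shift it to the origin.
  Since $|q'| \leq \|f\|_\infty / \gamma$, a subsequence converges to a nonincreasing solution $Q \colon \R \to [0, 1]$ of the same ODE with $Q(0) = a$.
  Now $Q(-\infty)$ is a zero of $f$ in $[a, 1]$, so it equals $1$.
  By \eqref{eq:steep}, $-Q' \geq P_*(Q)$ wherever $0 < Q < a$, so $Q(+\infty) = 0$.
  Thus $Q$ solves \eqref{eq:1D} with speed $\gamma < c_*$, a contradiction.
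  This proves the claim.

  Finally, let $r_0 \coloneqq d/(\gamma - c)$ and $R \coloneqq r_0 + b$.
  Set $v = s$ for $|\bx| \leq r_0$ and $v = q(|\bx| - r_0)$ for $r_0 \leq |\bx| \leq R$.
  This function is $\mathcal{C}^{1,1}$.
  The left side of \eqref{eq:bump} equals $f(s) > 0$ in the inner ball, and equals $(d/|\bx| + c - \gamma) q' \geq 0$ in the annulus.
\end{proof}

\subsection{Invasion}

Over a bounded time, distant data have little influence on a solution.
We use this in the following form.

\begin{lemma}
  \label{lem:local}
  Let $\bz \in \overline{\hp}$ and $r > 0$.
  Suppose $u$ and $w$ take values in $[0, 1]$, solve the equation in \eqref{eq:main} in $B_r(\bz) \cap \hp$, and satisfy the boundary condition on the (possibly empty) set $B_r(\bz) \cap \partial \hp$.
  If $u(0, \cdot) \geq w(0, \cdot)$ in $B_r(\bz) \cap \hp$, then for all $T > 0$,
  \begin{equation*}
    u(T, \bz) \geq w(T, \bz) - C_T r^{-2}, \quad \text{where } C_T \coloneqq 2(d + 1) T e^{KT}.
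  \end{equation*}
\end{lemma}

\begin{proof}
  Let $h \coloneqq r^{-2} e^{Kt} \big[|\bx - \bz|^2 + 2(d + 1)t\big]$.
  Then $\partial_t h - \Delta h = Kh$, so
  \begin{equation*}
    (\partial_t - \Delta)(w - h) = f(w) - Kh \leq f(w - h).
  \end{equation*}
  On $\partial \hp$ we have $\partial_y h \leq 0$, so $\cB h \geq 0$.
  On $\partial B_r(\bz)$ we have $h \geq 1$, so $w - h \leq u$.
  By comparison, $w - h \leq u$ throughout.
\end{proof}

The next proposition drives both Theorem~\ref{thm:steady} and Theorem~\ref{thm:ASP}.

\begin{proposition}
  \label{prop:cover}
  Let $0 \leq u_0 \leq 1$, and suppose $u$ covers a bump $v$ of speed $c$.
  Then $u(t, \cdot) \to \varphi$ locally uniformly as $t \to \infty$, and for each $c' \in (0, c)$,
  \begin{equation}
    \label{eq:cover}
    \limsup_{t \to \infty} \sup_{|\bx| \leq c't} |u(t, \bx) - \varphi(y)| \leq 1 - v(0).
  \end{equation}
\end{proposition}

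\begin{proof}
  Let $R$ be the radius of $v$, and suppose $u(t_0, \cdot) \geq v_{\bz_0}$.
  We first move the bump:
  \begin{equation}
    \label{eq:transport}
    u(t, \cdot) \geq v_{\bz} \quad \text{for all } t > t_0 \text{ and } \bz \in \hp_R \text{ with } |\bz - \bz_0| \leq c(t - t_0).
  \end{equation}
  Indeed, let $\mathbf{a} \coloneqq (\bz - \bz_0)/(t - t_0)$.
  As $\hp_R$ is convex, $\tilde u(\tau, \bx) \coloneqq u(t_0 + \tau, \bx + \bz_0 + \tau \mathbf{a})$ is defined on $[0, t - t_0] \times \overline{B}_R$.
  It solves $\partial_\tau \tilde u = \Delta \tilde u + \mathbf{a} \cdot \nabla \tilde u + f(\tilde u)$.
  Since $|\mathbf{a}| \leq c$, \eqref{eq:bump} makes $v$ a subsolution of this equation.
  Also $\tilde u \geq v$ initially and on $\partial B_R$, so \eqref{eq:transport} follows by comparison.

  Now let $V \coloneqq \sup_{\bz \in \hp_R} v_{\bz}$.
  This function depends only on $y$, and it equals $v(0)$ when $y \geq R$.
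  Applying \eqref{eq:transport} to the solution with initial data $v_{\bz}$, we find $S_t V \geq S_t v_{\bz} \geq v_{\bz}$ for every $\bz \in \hp_R$.
  Hence $S_t V \geq V$, and $S_t V \to \varphi$ locally uniformly in $y$ by Corollary~\ref{cor:flow}.

  Only centers within distance $R$ of $\bx$ contribute to $V(\bx)$.
  So \eqref{eq:transport} yields
  \begin{equation*}
    u(t, \bx) \geq V(y) \quad \text{when } |\bx| \leq ct - C, \quad \text{where } C \coloneqq ct_0 + |\bz_0| + R.
  \end{equation*}
  Fix $T > 0$.
  If $t$ is large and $|\bx| \leq c't$, it follows that $u(t - T, \cdot) \geq V$ in $B_{r(t)}(\bx) \cap \hp$, where $r(t) \coloneqq (c - c')t - cT - C$.
  By Lemma~\ref{lem:local} and comparison,
  \begin{equation*}
    (S_T V)(y) - C_T\, r(t)^{-2} \leq u(t, \bx) \leq (S_t 1)(y) \quad \text{when } |\bx| \leq c't.
  \end{equation*}
  Let $t \to \infty$ and then $T \to \infty$.
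  The right side tends to $\varphi$ uniformly.
  On the left, $r(t) \to \infty$, and $S_T V \to \varphi$ uniformly for bounded $y$, while $S_T V \geq v(0)$ for $y \geq R$.
  Since $\varphi < 1$, both conclusions follow.
\end{proof}

It remains to place one bump under the solution.

\begin{lemma}
  \label{lem:invasion}
  Let $0 \leq u_0 \leq 1$.
  Then $u(t, \cdot) \to \varphi$ locally uniformly in each of these cases:
  \begin{enumerate}[label = \textup{(\Alph*)}, leftmargin = 3em]
  \item
    $f$ is monostable and $u_0 \not\equiv 0$;
  \item
    $f$ is ignition or bistable, $\delta \in (0, 1 - \theta)$, and $u_0 \geq \theta + \delta$ on a ball $B \subset \hp$ of a certain radius $\Rst(\delta)$, which depends only on $\delta$, $f$, and $d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Proposition~\ref{prop:cover}, it suffices to show that $u$ covers some bump.

  (A) Choose $\mu > 0$ with $f(s) \geq \mu s$ on $[0, 1/2]$.
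  Let $R \coloneqq (d + 4)/\sqrt{2\mu}$ and $p \coloneqq 1 - |\bx|^2/R^2$.
  In $B_R$ we have $R^2 \Delta (p^2) = 8 - 4(d + 3)p$ and $R|\nabla (p^2)| \leq 4p$, so
  \begin{equation*}
    \Delta (p^2) - R^{-1}|\nabla (p^2)| + \mu p^2 \geq \frac{[4 - (d + 4)p]^2}{2R^2} \geq 0.
  \end{equation*}
  Thus $\eps p^2$ is a bump of speed $1/R$ for all $\eps \in (0, 1/2]$.
  The strong maximum principle gives $u(1, \cdot) > 0$ in $\hp$, so $u$ covers $\eps p^2$ when $\eps$ is small.

  (B) Fix a bump $v$ from Lemma~\ref{lem:bump}, and let $R$ be its radius.
  The solution of $\dot\sigma = f(\sigma)$ with $\sigma(0) = \theta + \delta$ tends to $1$.
  We can therefore choose $T$, and then $r$, so that $\sigma(T) - C_T r^{-2} \geq v(0)$.
  Set $\Rst(\delta) \coloneqq R + r$, and let $\bz_0$ be the center of $B$.
  For $\bz \in B_R(\bz_0)$, we have $B_r(\bz) \subset B \subset \hp$.
  Lemma~\ref{lem:local} with $w = \sigma$ then gives $u(T, \bz) \geq v(0)$.
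  So $u(T, \cdot) \geq v_{\bz_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:steady}}]
  Let $\phi$ be a bounded steady state, and take $M \geq 1$ with $|\phi| \leq M$.
  Then $S_t(-M) \leq \phi \leq S_t M$ for all $t$, so $0 \leq \phi \leq \varphi$ by Corollary~\ref{cor:flow}.
  Suppose that $\phi \not\equiv 0$ in case (A), or that $\phi \geq \theta + \delta$ on a ball in $\hp$ of radius $\Rst(\delta)$ in case (B).
  Lemma~\ref{lem:invasion} applies to the solution $u \equiv \phi$ and shows that $\phi = \varphi$.
  Conversely, $\varphi$ meets these conditions because $\varphi(+\infty) = 1$.
\end{proof}

\section{Forced waves in strips}
\label{sec:strip}

In this section $d = 1$.
Fix $c \geq c_*$ and $L > 0$, and let $\Sigma \coloneqq \R \times (0, L)$.
We drive a wave along the strip from its upper side:
\begin{equation}
  \label{eq:strip}
  \begin{cases}
    \Delta \Phi_L + c\, \partial_x \Phi_L + f(\Phi_L) = 0 & \text{in } \Sigma,\\
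    \cB \Phi_L = 0 & \text{on } \{y = 0\},\\
    \Phi_L = U(x) & \text{on } \{y = L\}.
  \end{cases}
\end{equation}
The equation can be written as $\cL \Phi_L = g(\Phi_L)$, where
\begin{equation*}
  \cL \coloneqq K - \Delta - c\, \partial_x \quad \text{and} \quad g(s) \coloneqq Ks + f(s).
\end{equation*}
The function $g$ is Lipschitz and nondecreasing, with $g(0) = 0$.
Because $K > 0$, the operator $\cL$ obeys the maximum principle for bounded functions in $\Sigma$, with Dirichlet or Robin conditions.

\begin{proposition}
  \label{prop:strip}
  Problem \eqref{eq:strip} has a solution with $0 \leq \Phi_L \leq U(x)$, $\partial_x \Phi_L \leq 0$, and $\partial_y \Phi_L \geq 0$.
  It satisfies $\Phi_L(-\infty, \cdot) \geq \varphi$ and $\Phi_L(+\infty, \cdot) = 0$ on $[0, L]$.
\end{proposition}

\begin{proof}
  Let $w_0(x, y) \coloneqq U(x)$, and let $w_{n + 1}$ be the bounded solution of the linear equation $\cL w_{n + 1} = g(w_n)$ with the boundary conditions in \eqref{eq:strip}.
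  By Schauder theory, each $w_n$ has finite $\mathcal{C}^{2, 1/2}(\overline{\Sigma})$ norm.
  Since $c \geq c_*$,
  \begin{equation*}
    \cL w_0 = g(w_0) - (c - c_*) U' \geq g(w_0) \quad \text{and} \quad \cB w_0 = U > 0.
  \end{equation*}
  Hence $w_1 \leq w_0$.
  As $g$ is nondecreasing and $g(0) = 0$, the maximum principle gives $0 \leq w_{n + 1} \leq w_n \leq U$ for all $n$ by induction.

  We next show that $\partial_x w_n \leq 0 \leq \partial_y w_n$.
  This holds for $n = 0$; suppose it holds for some $n$.
  The data $g(w_n)$ and $U$ are nonincreasing in $x$, so comparing $w_{n + 1}$ with its translates gives $\partial_x w_{n + 1} \leq 0$.
  Now consider $p \coloneqq \partial_y w_{n + 1}$, which is bounded and continuous on $\overline{\Sigma}$.
  Since $g(w_n)$ is Lipschitz, $p$ is a strong solution of $\cL p = \partial_y [g(w_n)] \geq 0$.
  On $\{y = L\}$ we have $p \geq 0$, because $w_{n + 1} \leq U(x)$ with equality there.
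  On $\{y = 0\}$ we have $p = \varrho^{-1} w_{n + 1} \geq 0$ if $\varrho > 0$.
  If $\varrho = 0$, then $p \geq 0$ on this line because the nonnegative function $w_{n + 1}$ vanishes on it.
  So $p \geq 0$ in $\Sigma$, which closes the induction.

  By elliptic estimates, the decreasing limit $\Phi_L \coloneqq \lim w_n$ solves \eqref{eq:strip}, and it inherits the bounds and the monotonicity.
  In particular, $\Phi_L(+\infty, \cdot) = 0$.
  The left limit $\Phi_L(-\infty, \cdot)$ is a nondecreasing solution of \eqref{eq:ODE} on $[0, L]$ that equals $U(-\infty) = 1$ at $y = L$.
  By Lemma~\ref{lem:ODE}, it lies above $\varphi$.
\end{proof}

\section{Spreading}
\label{sec:ASP}

We return to general $d \geq 1$ and prove Theorem~\ref{thm:ASP}.

\subsection{The upper bound}

Since $u_0$ may attain the value $1$, it need not lie under a translate of $U$.
We therefore raise the back of the wave, at a small cost in speed.

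\begin{proposition}
  \label{prop:upper}
  If $0 \leq u_0 \leq 1$ has compact support, then \eqref{eq:upper} holds.
  If in addition $u_0 \leq \theta$, then $u(t, \cdot) \to 0$ uniformly.
\end{proposition}

\begin{proof}
  Fix $c_* < \gamma < c$.
  As $f'(1^-) < 0$, we can translate $U$ so that $f$ is nonincreasing on $[U(0), \infty)$.
  Let $W(\xi) \coloneqq U(\xi) + \eps \min\{\xi, 0\}^2$.
  Then $f(W) \leq f(U)$, so
  \begin{equation*}
    W'' + \gamma W' + f(W) \leq (\gamma - c_*) U' + 2\eps (1 + \gamma \xi) \mathbf{1}_{\{\xi < 0\}}.
  \end{equation*}
  The last term is positive only on $(-1/\gamma, 0)$, where $U'$ is uniformly negative.
  Fix $\eps > 0$ so small that the right side is nonpositive everywhere.

  The function $W$ decreases from $+\infty$ to $0$.
  Hence there exists $b$ such that $u_0(\bx) \leq W(|\bx| - b)$.
  For a unit vector $\mathbf{e} \in \overline{\hp}$, the function $W(\mathbf{e} \cdot \bx - \gamma t - b)$ is positive and nonincreasing in $y$.
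  It is therefore a supersolution of \eqref{eq:main}, and it starts above $u_0$.
  Choosing $\mathbf{e} = \bx/|\bx|$, we conclude that $u(t, \bx) \leq W(|\bx| - \gamma t - b)$.
  This implies \eqref{eq:upper}.

  If $u_0 \leq \theta$, then $u \leq \theta$ by comparison, so $\partial_t u \leq \Delta u$.
  Let $h$ solve the heat equation in $\R^{d + 1}$ from the extension of $u_0$ that is even in $y$.
  Then $\cB h = h \geq 0$ on $\partial \hp$.
  So $0 \leq u \leq h$, and $h(t, \cdot) \to 0$ uniformly.
\end{proof}

\subsection{The lower bound}

Here $u_0$ need not have compact support.

\begin{proposition}
  \label{prop:lower}
  Under the hypotheses of Lemma~\textup{\ref{lem:invasion}}, $u$ satisfies \eqref{eq:lower}.
\end{proposition}

\begin{proof}
  We know that $u(t, \cdot) \to \varphi$ locally uniformly and that $\varphi(+\infty) = 1$.
  Hence $u$ covers \emph{every} bump.
  By Lemma~\ref{lem:bump}, we may apply \eqref{eq:cover} with any $0 < c' < c < c_*$ and with $v(0)$ as close to $1$ as we like.
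\end{proof}

Together, Propositions~\ref{prop:upper} and \ref{prop:lower} prove Theorem~\ref{thm:ASP}.

\section{Traveling waves}
\label{sec:TW}

To finish, we follow the forced wave near the lower boundary while the forcing recedes to infinity.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:TW}}]
  Fix $c \geq c_*$.
  For each $L > 1$, the limits in Proposition~\ref{prop:strip} provide $x_L \in \R$ with $\Phi_L(x_L, 1) = \varphi(1)/2$.
  By elliptic estimates, $\Phi_L(\cdot + x_L, \cdot)$ converges in $\mathcal{C}^2_{\mathrm{loc}}(\overline{\hp})$ along a sequence $L \to \infty$.
  The limit $\Phi$ solves $\cL \Phi = g(\Phi)$ in $\hp$ and $\cB \Phi = 0$ on $\partial \hp$, so $\Phi(x - ct, y)$ solves \eqref{eq:main}.
  Moreover,
  \begin{equation*}
    0 \leq \Phi \leq 1, \quad \partial_x \Phi \leq 0 \leq \partial_y \Phi, \quad \text{and} \quad \Phi(0, 1) = \varphi(1)/2.
  \end{equation*}
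  By monotonicity and elliptic estimates, the limits $\Phi(\pm\infty, \cdot)$ exist locally uniformly and are bounded solutions of \eqref{eq:ODE}.
  By Lemma~\ref{lem:ODE}, each is $0$ or $\varphi$.
  Since $\Phi(-\infty, 1) \geq \varphi(1)/2 \geq \Phi(+\infty, 1)$, we obtain \eqref{eq:connection}.

  Now let $w$ be any of the nonnegative functions $\Phi$, $1 - \Phi$, $-\partial_x \Phi$, and $\partial_y \Phi$.
  Then $\cL w$ equals $g(\Phi)$, $g(1) - g(\Phi)$, $-\partial_x [g(\Phi)]$, or $\partial_y [g(\Phi)]$, respectively, and so $\cL w \geq 0$.
  None of the four functions vanishes identically, by \eqref{eq:connection} and $\varphi' > 0$.
  The strong maximum principle makes them all positive in $\hp$.

  Conversely, suppose $\Phi$ is a traveling wave of speed $c \in [0, c_*)$, and take $c' \in (c, c_*)$.
  By \eqref{eq:connection}, $\Phi$ exceeds any given level below $1$ on balls of any given radius.
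  So Proposition~\ref{prop:lower} applies to $u(t, x, y) \coloneqq \Phi(x - ct, y)$ and yields
  \begin{equation*}
    \Phi\big((c' - c)t, 1\big) = u(t, c't, 1) \to \varphi(1) > 0 \quad \text{as } t \to \infty.
  \end{equation*}
  This contradicts $\Phi(+\infty, 1) = 0$.
\end{proof}

\end{document}
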